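\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{nn}[theorem]{}
\newtheorem{org}[theorem]{Organization of the paper}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

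\title[Unipotent local systems and higher torsion]{Unipotent local systems and the composition formula for higher torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Badzioch and Dorabia{\l}a for the higher smooth
torsion of a composition of unipotent bundles, and of their theorems on the secondary
transfer. These results follow from a Jordan--H\"older property of unipotent local
systems of chain complexes, which we prove directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p\colon E\to B$ be a smooth bundle of compact manifolds, possibly with boundary,
and let $F_p$ be its fiber. Chains and homology will have rational coefficients. One calls
$p$ \emph{unipotent} if $B$ is connected and $H_*(F_p)$ is a unipotent $\pi_1B$-module,
that is, an iterated extension of trivial modules. Such bundles have higher torsion
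invariants, which are sensitive to their smooth structure. One of these, due to Igusa and
Klein, comes from Morse theory \cite{IgusaBook}. We are concerned with the \emph{smooth
torsion}, which originates in the work of Dwyer, Weiss and Williams \cite{DWW} and was
extended to unipotent bundles in \cite{BDW}. It is a map
\[
\tau^s(p)\colon B\to \Wh(E)
\]
into the homotopy fiber of the linearization $\lambda_E\colon Q(E_+)\to K(\Q)$. By means
of the Borel regulators it yields a class $t^s(p)\in\bigoplus_{k>0}H^{4k}(B;\R)$. Our aim
is to give a simple proof of the following result of Badzioch and Dorabia{\l}a \cite{BD}.

\begin{theorem}\label{FORMULA}
Let $p\colon E\to B$ and $q\colon D\to E$ be unipotent bundles. Then $pq$ is unipotent and
\[
t^s(pq)=\chi(F_q)\,t^s(p)+\tr^E_B(t^s(q)),
\]
where $\tr^E_B\colon H^*(E;\R)\to H^*(B;\R)$ is induced by the Becker--Gottlieb transfer of $p$.
\end{theorem}

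For oriented linear sphere bundles $q$ this formula is one of Igusa's axioms for higher
torsion \cite{IgusaAx}. It was proved for Leray--Hirsch bundles $q$ in \cite{BDKW}. The
general case is deduced in \cite{BD} from three theorems about a secondary transfer map,
and we prove these as well.

\begin{theorem}\label{SQUARE}
A unipotent bundle $p\colon E\to B$ determines a preferred homotopy $\eta_p$ filling the square
\[
\begin{CD}
Q(B_+) @>{Q(p^!)}>> Q(E_+)\\
@V{\lambda_B}VV @VV{\lambda_E}V\\
K(\Q) @>{\chi(F_p)}>> K(\Q)
\end{CD}
\]
in which $Q(p^!)$ is the Becker--Gottlieb transfer.
\end{theorem}

The resulting map of homotopy fibers $\Wh(p^!)\colon\Wh(B)\to\Wh(E)$ is the
\emph{secondary transfer} of $p$.

\begin{theorem}\label{COMP}
For unipotent bundles $p\colon E\to B$ and $q\colon D\to E$ the maps $\Wh((pq)^!)$ and
$\Wh(q^!)\Wh(p^!)$ are homotopic.
\end{theorem}

\begin{theorem}\label{TORSION}
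The smooth torsion of a unipotent bundle $p\colon E\to B$ is homotopic to
$\Wh(p^!)\tau^s(\id_B)$.
\end{theorem}

\begin{corollary}\label{COR}
For $p$ and $q$ as above, $\tau^s(pq)\simeq\Wh(q^!)\tau^s(p)$.
\end{corollary}

In \cite{BD} the homotopy $\eta_p$ is built from Brown's twisted tensor products. The
secondary transfer is then shown to be homotopy invariant and additive, and
Theorems \ref{COMP} and \ref{TORSION} are reduced to special cases by a cell attachment
argument of Igusa. We need none of these steps.

The idea is to let the coefficients vary. Every local system of chain complexes on $X$
has its own linearization $Q(X_+)\to K(\Q)$, and $\lambda_X$ belongs to the constant
system $\Q$. A lift of a map $f\colon Y\to Q(X_+)$ to $\Wh(X)$ is a null-homotopy of
$\lambda_Xf$. We show in Proposition \ref{KEY} that such a null-homotopy extends, in
exactly one additive way, to the linearizations of all unipotent local systems. In these
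terms the secondary transfer is composition with the pullback functor $p^*$, and
Theorem \ref{COMP} comes down to $(pq)^*=q^*p^*$. The proof of Proposition \ref{KEY}
consists of sorting the cells of a filtration by degree, followed by an induction on dimension.

\begin{note}
The secondary transfer and the passage from Corollary \ref{COR} to Theorem \ref{FORMULA}
are ideas of \cite{BDKW} and \cite{BD}. The use of the Postnikov filtration in this subject
goes back to \cite[Prop.~6.6]{DWW}. Varying the coefficients is familiar from the
composition formulas of Ma \cite{Ma} and Bunke \cite{Bunke} for analytic torsion.

Proposition \ref{KEY} is a statement about determinant functors, in the tradition of
Knudsen and Mumford \cite{KM}. It is close to Breuning's theorem that such functors extend
from the heart of a bounded $t$-structure \cite[Thm.~5.2]{Breuning}; see also \cite{MTW}.
It can also be deduced from the theorem of Burklund and Levy \cite{BL} that unipotent local
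systems on a connected space have the same $K$-theory as their coefficients, which rests on
Quillen's d\'evissage and Barwick's theorem of the heart. The proof given here uses none
of these results. Its two steps imitate the rearrangement of handles and the proof of the
Jordan--H\"older theorem.
\end{note}

\begin{org}
Section \ref{SETUP} fixes notation for local systems, and Section \ref{DEFS} recalls the
definition of smooth torsion. Proposition \ref{KEY} is proved in Section \ref{UNIP}.
We deduce Theorems \ref{SQUARE} and \ref{COMP} in Section \ref{SEC}, where we also check
that our secondary transfer is the one of \cite{BD}. Theorems \ref{TORSION} and
\ref{FORMULA} are proved in Section \ref{LAST}.
\end{org}

\section{Technical setup}\label{SETUP}

We use the language of $\infty$-categories. Infinite loop spaces are regarded as spectra,
so their maps, homotopies, fibers and cohomology are those of spectra. A map from a
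space $B$ to a spectrum is a map out of $\Sigma^\infty B_+$.

\begin{nn}\textbf{Local systems.}
Let $\RR(X)$ be the $\infty$-category of finitely dominated retractive spaces over $X$, and
let $\Perf$ be that of rational chain complexes with finite dimensional total homology.
They are the localizations of the usual Waldhausen categories, and have the same $K$-theory
spectra $A(X)$ and $K(\Q)$ \cite{Barwick}.

Write $\LL(X)$ for the stable $\infty$-category of exact (that is, finite colimit
preserving) functors $L\colon\RR(X)\to\Perf$, and put $L_x=L(X\sqcup\{x\})$. As a pointed
$\infty$-category, $\RR(X)$ is freely generated under finite colimits and retracts by the
family $x\mapsto X\sqcup\{x\}$. Hence $L\mapsto(x\mapsto L_x)$ is an equivalence from
$\LL(X)$ to the $\infty$-category of functors $X\to\Perf$
\cite[\S\S5.1.5, 5.3.6]{HTT}. We therefore call the objects of $\LL(X)$ \emph{local systems}.

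The relative chain functor $\Lambda_X(Z)=C_*(Z,X)$ is the constant system with value $\Q$,
and $C\otimes\Lambda_X$ is the constant system with value $C\in\Perf$. The mapping complex
from $\Lambda_X$ to $L$ is the homotopy limit of $L$ over $X$. In particular
\begin{equation}\label{EXT}
\pi_0\Map(\Lambda_X[m],\Lambda_X[n])=H^{n-m}(X;\Q).
\end{equation}
Also, if $X$ is connected, $H_j(L_x)=0$ for $j>n$, and $V$ is a finite dimensional vector
space, then taking homology gives an equivalence with a discrete space
\begin{equation}\label{TOP}
\Map(V[n]\otimes\Lambda_X,L)\simeq\mathrm{Hom}\bigl(V,H_n(L_x)^{\pi_1X}\bigr).
\end{equation}

A bundle $p\colon E\to B$ gives an exact pullback functor $p^*\colon\RR(B)\to\RR(E)$,
which induces the transfer $A(p^!)\colon A(B)\to A(E)$. Composition with $p^*$ is an exact
functor $\LL(E)\to\LL(B)$, written $L\mapsto Lp^*$. Since
$p^*(B\sqcup\{b\})=E\sqcup p^{-1}(b)$, the system $\Lambda_Ep^*$ is
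$b\mapsto C_*(p^{-1}(b))$.
\end{nn}

\begin{nn}\label{ADD}\textbf{Additivity.}
Each $L\in\LL(X)$ induces a map $K(L)\colon A(X)\to K(\Q)$. Evaluation
$\LL(X)\times\RR(X)\to\Perf$ is exact in both variables, so $L\mapsto K(L)$ extends to a
map from the $K$-theory spectrum of $\LL(X)$ to the spectrum of maps $A(X)\to K(\Q)$
\cite[\S1.5]{Wal}. A \emph{filtration} of $L$ is a sequence of maps
$0=L_0\to L_1\to\dots\to L_r=L$, and its \emph{quotients} $L_i/L_{i-1}$ are the cofibers.
A filtration is a simplex of $S_\bullet\LL(X)$, and so it gives Waldhausen's
\emph{additivity homotopy}
\[
K(L)\simeq\sum_iK(L_i/L_{i-1}).
\]
These homotopies are natural for equivalences of filtrations and for composition with exact
functors on either side. By the face relations in $S_\bullet$ they are also associative:
up to homotopy we get the same result if we first omit $L_i$ and then apply additivity to
\begin{equation}\label{TWOSTEP}
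L_i/L_{i-1}\to L_{i+1}/L_{i-1}\to L_{i+1}/L_i.
\end{equation}
Conversely, a filtration of a quotient pulls back to a refinement of the given filtration.
\end{nn}

\section{Transfer maps and smooth torsion}\label{DEFS}

\begin{nn}\label{PART}\textbf{Partitions.}
Smooth torsion is defined using Waldhausen's model of $Q(X_+)$ for a compact manifold $X$.
This model is built from partitions, which are certain codimension $0$ submanifolds of
$X\times I^m$. We use the following features of the construction in
\cite[\S\S2--5]{BDW}.

\smallskip
(a) There is an equivalence $u_X\colon\Sigma^\infty X_+\to Q(X_+)$. Regarding a partition
as a retractive space gives the assembly map $a_X\colon Q(X_+)\to A(X)$, and $a_Xu_X$ is the
map $x\mapsto X\sqcup\{x\}$. The linearization is $\lambda_X=K(\Lambda_X)a_X$.

\smallskip
(b) For a smooth bundle $p\colon E\to B$, taking preimages of partitions gives the map
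$Q(p^!)\colon Q(B_+)\to Q(E_+)$, and $p^!=Q(p^!)u_B$ is the Becker--Gottlieb transfer.
The identification of a preimage with a pullback gives a homotopy
$\mu_p\colon a_EQ(p^!)\simeq A(p^!)a_B$.

\smallskip
(c) For a second bundle $q\colon D\to E$ there is a homotopy
$Q((pq)^!)\simeq Q(q^!)Q(p^!)$ which, together with $(pq)^*\simeq q^*p^*$, identifies
$\mu_{pq}$ with the concatenation of $\mu_q$ and $\mu_p$.

\smallskip
Property (c) is read off from the definition in (b), as in \cite[\S9]{BD}. A preimage under
$pq$ is an iterated preimage, and all the homotopies involved come from the canonical
isomorphisms between iterated pullbacks. The definition makes two auxiliary choices, from
contractible spaces: a horizontal lift of vector fields, and a collar $U_p$ of the vertical
boundary over which partitions are cut off. For $pq$ we take the composite lift and the
collar $U_q\cup q^{-1}(U_p)$.
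\end{nn}

\begin{nn}\label{TORDEF}\textbf{Smooth torsion.}
The spectrum $\Wh(X)$, denoted by $\Wh^{\Q}_s(X)$ in \cite{BD}, is defined by the fiber sequence
\begin{equation}\label{FIB}
\Sigma^{-1}K(\Q)\xrightarrow{\ \partial_X\ }\Wh(X)\xrightarrow{\ i_X\ }Q(X_+)
\xrightarrow{\ \lambda_X\ }K(\Q).
\end{equation}
Let $p\colon E\to B$ be unipotent and fix $b_0\in B$. The \emph{reduction} of a map $g$
from $B$ to a spectrum is $\bar g=g-g(b_0)$. Reduction commutes with composition by maps of
spectra, and the reduction of a constant map has a canonical null-homotopy.

The homotopy $\mu_p$ identifies $\lambda_Ep^!$ with the map $B\to K(\Q)$ given by
$b\mapsto C_*(p^{-1}(b))$. Apply additivity to the Postnikov filtration of this family of
complexes, and then to a filtration of its homology with trivial $\pi_1B$-modules as
quotients. The result is a homotopy from $\lambda_Ep^!$ to a constant map. Its reduction is
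a null-homotopy $\bar\omega_p$ of $\lambda_E\bar p^{\,!}$. The smooth torsion
$\tau^s(p)\colon B\to\Wh(E)$ is the lift of $\bar p^{\,!}$ given by $\bar\omega_p$
\cite[\S6]{BDW}, \cite[\S4]{BDKW}.
\end{nn}

\begin{nn}\label{COHDEF}\textbf{Cohomological torsion.}
Fix $k>0$. The Borel regulator $K_{4k+1}(\Q)\to\R$ is a class
$\beta\in H^{4k}(\Sigma^{-1}K(\Q);\R)$. The real cohomology of the sphere spectrum lies in
degree $0$, so $\beta$ extends uniquely to $\Wh(*)$. Pulling this extension back along the
augmentation $\Wh(X)\to\Wh(*)$ gives a class $\beta_X\in H^{4k}(\Wh(X);\R)$ with
\begin{equation}\label{BOREL}
\partial_X^*\beta_X=\beta.
\end{equation}
The component of $t^s(p)$ in degree $4k$ is $\tau^s(p)^*\beta_E$. This class is natural
under pullback of bundles \cite[4.10]{BDKW}. Since $\id_B$ is pulled back from a point,
$t^s(\id_B)=0$.
\end{nn}

\section{Unipotent local systems}\label{UNIP}

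In this section $X$ is connected, $x\in X$ is a basepoint, and $\Lambda=\Lambda_X$.

\begin{definition}
A local system $L$ is \emph{unipotent} if $H_*(L_x)$ is a unipotent $\pi_1X$-module.
These systems form a full subcategory $\UU(X)\subseteq\LL(X)$. A \emph{cell} of degree $n$ is
a system equivalent to $\Lambda[n]$. A \emph{flag} is a filtration whose quotients are cells.
\end{definition}

Unipotent modules are closed under submodules, quotients and extensions, so $\UU(X)$ is a
stable subcategory. A bundle $p\colon E\to B$ with connected base is unipotent exactly when
$\Lambda_Ep^*\in\UU(B)$.

\begin{nn}\label{CAN}\textbf{The canonical filtration.}
Let $L\in\UU(X)$ be nonzero, let $n$ be the top degree of $H_*(L_x)$, and put
$V=H_n(L_x)^{\pi_1X}$. By unipotence $V\neq0$. By \eqref{TOP} the inclusion of $V$ gives a
canonical cofiber sequence
\begin{equation}\label{SOCLE}
V[n]\otimes\Lambda\to L\to L^\sharp.
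\end{equation}
The first map is injective on homology, so $L^\sharp$ is a unipotent system with homology of
smaller dimension. Iterating, we get a canonical filtration of $L$ whose quotients are
constant and whose maps are injective on homology. Choosing bases refines it to a flag.
Thus every unipotent system has a flag.
\end{nn}

\begin{lemma}\label{PRESERVE}
If $p\colon E\to B$ is unipotent and $E$ is connected, then $L\mapsto Lp^*$ takes $\UU(E)$
to $\UU(B)$. In particular, a composition of unipotent bundles is unipotent.
\end{lemma}

\begin{proof}
A flag of $L$ gives a filtration of $Lp^*$ whose quotients are shifts of $\Lambda_Ep^*$.
For the second statement take $L=\Lambda_Dq^*$, where $q\colon D\to E$ is unipotent.
\end{proof}

\begin{nn}\label{TRIV}\textbf{Trivializations.}
Fix a map of spectra $f\colon Y\to A(X)$. A \emph{trivialization} of $L\in\LL(X)$ along $f$
is a homotopy class of paths from $K(L)f$ to $0$ in $\Map(Y,K(\Q))$. If trivializations of
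$L$ exist, they form a torsor under the abelian group $G=\pi_1\Map(Y,K(\Q))$.
Trivializations are transported along equivalences, and homotopic equivalences act in the
same way. Through the additivity homotopy, trivializations of the quotients of a filtration
\emph{induce} a trivialization of $L$. We will use two rules.

\smallskip
(A) The induced trivialization does not change if a term $L_i$ is omitted and
$L_{i+1}/L_{i-1}$ is given the trivialization induced by \eqref{TWOSTEP}. This is the
associativity in \ref{ADD}.

\smallskip
(B) Let $\nu$ trivialize $\Lambda$. For $C\in\Perf$, composing $\nu$ with the self-map
$K(C\otimes-)$ of $K(\Q)$ gives a trivialization $C\otimes\nu$ of $C\otimes\Lambda$.
For each cofiber sequence $C'\to C\to C''$ in $\Perf$, the trivializations $C'\otimes\nu$
and $C''\otimes\nu$ induce $C\otimes\nu$. Indeed, the relevant additivity homotopy is
$K(\Lambda)$ followed by a homotopy of self-maps of $K(\Q)$, and composing the latter with
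$\nu$ gives the required square. Taking $C''=0$ shows that equivalences of complexes
preserve these trivializations.

\smallskip
A family of trivializations $\{\nu_L\}_{L\in\UU(X)}$ is \emph{additive} if $\nu_{L'}$ and
$\nu_{L''}$ induce $\nu_L$ for every cofiber sequence $L'\to L\to L''$ in $\UU(X)$. Such a
family is compatible with all equivalences and all filtrations in $\UU(X)$.
\end{nn}

\begin{proposition}\label{KEY}
For each trivialization $\nu$ of $\Lambda$ there is a unique additive family $\{\nu_L\}$
with $\nu_\Lambda=\nu$. It satisfies $\nu_{C\otimes\Lambda}=C\otimes\nu$ for all $C\in\Perf$.
\end{proposition}

\begin{proof}
The difference of two such families is a $G$-valued function which is additive in cofiber
sequences and vanishes on $\Lambda$. It therefore vanishes on every system with a flag.
This proves uniqueness.

For existence, give a cell of degree $n$ the trivialization $\Q[n]\otimes\nu$. By
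\eqref{EXT} every automorphism of $\Lambda[n]$ is homotopic to a scalar, so by (B) it does
not matter how the cell is identified with $\Lambda[n]$. Each flag of $L$ now induces a
trivialization of $L$. We claim that all flags induce the same one, which we call $\nu_L$.
The proposition follows from this claim. Flags of $L'$ and $L''$ concatenate to a flag of
$L$, so the family is additive by (A). Applying (B) to a flag that comes from a filtration
of $C$ gives $\nu_{C\otimes\Lambda}=C\otimes\nu$.

\smallskip
\emph{Step 1. Every flag induces the same trivialization as some flag whose degrees satisfy
$n_1\geq n_2\geq\dots\geq n_r$.}

Suppose that $n_i<n_{i+1}$. The sequence \eqref{TWOSTEP} is classified by a map
$\Lambda[n_{i+1}]\to\Lambda[n_i+1]$, that is, by a class in $H^{n_i+1-n_{i+1}}(X;\Q)$.
This degree is at most $0$ and $X$ is connected, so the class comes from a point.
Hence \eqref{TWOSTEP} is equivalent to a sequence
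\[
\bigl(\Q[n_i]\to C\to\Q[n_{i+1}]\bigr)\otimes\Lambda,
\]
where $C\simeq0$ or $C\simeq\Q[n_i]\oplus\Q[n_{i+1}]$. By (A) and (B) we may omit $L_i$ and
give the new quotient the trivialization $C\otimes\nu$. In the first case this removes two
cells from the flag. In the second case we filter $C$ by its other summand, and obtain a flag
in which $n_i$ and $n_{i+1}$ are interchanged. By (A) and (B) again, the induced
trivialization is unchanged. Both moves lower the number of pairs $j<l$ with $n_j<n_l$,
so the process terminates.

\smallskip
\emph{Step 2. We prove the claim by induction on $d=\dim H_*(L_x)$.}

Take a flag with $n_1\geq\dots\geq n_r$. The homology of $L_{i-1}$ lies in degrees
$\geq n_i$, so the connecting homomorphism of $L_{i-1}\to L_i\to L_i/L_{i-1}$ vanishes.
It follows that all maps in the flag are injective on homology and that $r=d$. If $d=0$
there are no cells and nothing to prove.

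If $d>0$, then $n_1$ is the top degree $n$ of $H_*(L_x)$. By \eqref{TOP} the map $L_1\to L$
factors through \eqref{SOCLE} by way of an injection $\Q\to V$. This gives a filtration
\[
0\to L_1\to V[n]\otimes\Lambda\to L
\]
with quotients $L_1$, $(V/\Q)[n]\otimes\Lambda$ and $L^\sharp$. Refine it to a second flag
of $L$, using a basis of $V/\Q$ and any flag of $L^\sharp$. Both flags begin with $L_1$, and
the homology of $L/L_1$ has dimension $d-1$. By induction they induce the same
trivialization of $L/L_1$, and so by (A) the same trivialization of $L$. Finally, by (A)
and (B) the second flag gives the trivialization induced through \eqref{SOCLE} by
$V[n]\otimes\nu$ and $\nu_{L^\sharp}$, the latter being well defined by induction. This
does not depend on the flag we started with.
\end{proof}

\section{Secondary transfers and their composition}\label{SEC}

Let $p\colon E\to B$ be a unipotent bundle, and regard $H=H_*(F_p)$ as a complex with zero
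differential. As in \cite{BD}, multiplication by $\chi(F_p)$ on $K(\Q)$ is represented by
$K(H\otimes-)$; the two are homotopic by additivity.

\begin{proof}[Proof of Theorem \ref{SQUARE}]
The homotopy $\mu_p$ joins $\lambda_EQ(p^!)$ to $K(\Lambda_Ep^*)a_B$. Let
$C_j\otimes\Lambda_B$ be the quotients of the canonical filtration \ref{CAN} of
$\Lambda_Ep^*$. On homology this filtration gives a filtration of $H$ with quotients $C_j$.
Additivity for these two filtrations yields
\begin{equation}\label{ETA}
K(\Lambda_Ep^*)\simeq\sum_jK(C_j\otimes\Lambda_B)\simeq K(H\otimes\Lambda_B)
=\chi(F_p)K(\Lambda_B).
\end{equation}
Compose with $a_B$ and concatenate with $\mu_p$ to obtain $\eta_p$.
\end{proof}

The square of Theorem \ref{SQUARE} induces a map between the fiber sequences \eqref{FIB}.
This defines $\Wh(p^!)$, and shows that
\begin{equation}\label{BOUNDARY}
\Wh(p^!)\,\partial_B\simeq\chi(F_p)\,\partial_E.
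\end{equation}

A map $Y\to\Wh(X)$ consists of a map $f\colon Y\to Q(X_+)$ and a null-homotopy of
$\lambda_Xf$. Up to homotopy it is thus determined by a pair $(f,\nu)$, where $\nu$ is a
trivialization of $\Lambda_X$ along $a_Xf$. For $f\colon Y\to Q(B_+)$ and $L\in\LL(E)$ we use
$\mu_p$ to identify trivializations of $L$ along $a_EQ(p^!)f$ with trivializations of $Lp^*$
along $a_Bf$. By the naturality in \ref{ADD}, this identification respects induced
trivializations.

\begin{lemma}\label{DESCRIBE}
For every map $(f,\nu)\colon Y\to\Wh(B)$ we have
\[
\Wh(p^!)\circ(f,\nu)\simeq\bigl(Q(p^!)f,\ \nu_{\Lambda_Ep^*}\bigr).
\]
\end{lemma}

\begin{proof}
By definition, the left side is $Q(p^!)f$ with the trivialization of $\Lambda_Ep^*$ that
first follows \eqref{ETA} and then $H\otimes\nu=\nu_{H\otimes\Lambda_B}$. The homotopy
\eqref{ETA} is made of additivity homotopies in $\UU(B)$. Since $\{\nu_L\}$ is additive,
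this trivialization is $\nu_{\Lambda_Ep^*}$.
\end{proof}

\begin{note}
The same proof applies if \eqref{ETA} is replaced by any other chain of equivalences and
additivity homotopies in $\UU(B)$ leading from $\Lambda_Ep^*$ to $H\otimes\Lambda_B$. The
homotopy constructed in \cite[\S5]{BD} is such a chain. Taking $(f,\nu)$ to be the identity
of $\Wh(B)$, we see that our secondary transfer is homotopic to the one defined there.
\end{note}

\begin{proof}[Proof of Theorem \ref{COMP}]
Let $(f,\nu)$ represent the identity of $\Wh(B)$. By Lemma \ref{DESCRIBE} we have
$\Wh(p^!)\simeq(Q(p^!)f,\nu')$, where $\nu'=\nu_{\Lambda_Ep^*}$. By Lemma \ref{PRESERVE}
the rule $L\mapsto\nu_{Lp^*}$ defines an additive family on $\UU(E)$, and its value on
$\Lambda_E$ is $\nu'$. The uniqueness in Proposition \ref{KEY} gives $\nu'_L=\nu_{Lp^*}$
for all $L\in\UU(E)$. Taking $L=\Lambda_Dq^*$ we get
\begin{align*}
\Wh(q^!)\Wh(p^!)&\simeq\bigl(Q(q^!)Q(p^!)f,\ \nu_{\Lambda_Dq^*p^*}\bigr)\\
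&\simeq\bigl(Q((pq)^!)f,\ \nu_{\Lambda_D(pq)^*}\bigr)\simeq\Wh((pq)^!).
\end{align*}
The first and last homotopies come from Lemma \ref{DESCRIBE}, and the middle one from
\ref{PART}(c).
\end{proof}

\begin{note}
Smoothness entered only through \ref{PART}. With $A(X)$ in place of $Q(X_+)$, and with
$a_X$ the identity, the proofs of this section apply to unipotent fibrations. They give the
homotopy secondary transfer of \cite{BD} and its composition formula.
\end{note}

\section{Smooth torsion of a composition}\label{LAST}

\begin{proof}[Proof of Theorem \ref{TORSION}]
Write $\tau^s(\id_B)=(\bar u_B,\nu)$. For $L\in\LL(B)$ the map $K(L)a_B\bar u_B$ is the
reduction of $b\mapsto L_b$, by \ref{PART}(a). For $L=\Lambda_B$ this is the reduction of a
constant map, and $\nu$ is its canonical null-homotopy. Hence $C\otimes\nu$ is the
canonical null-homotopy for each constant system $C\otimes\Lambda_B$.

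By \ref{TORDEF}, $\bar\omega_p$ is the trivialization of $\Lambda_Ep^*$ induced from these
canonical ones by a filtration with constant quotients. So
$\bar\omega_p=\nu_{\Lambda_Ep^*}$ by Proposition \ref{KEY}, and Lemma \ref{DESCRIBE} gives
\[
\tau^s(p)=\bigl(Q(p^!)\bar u_B,\ \nu_{\Lambda_Ep^*}\bigr)\simeq\Wh(p^!)\tau^s(\id_B).
\qedhere
\]
\end{proof}

Corollary \ref{COR} follows by combining Theorems \ref{COMP} and \ref{TORSION}.

\begin{proof}[Proof of Theorem \ref{FORMULA}]
The bundle $pq$ is unipotent by Lemma \ref{PRESERVE}. We work in a fixed degree $4k>0$.
By \eqref{BOREL} and \eqref{BOUNDARY}, the class $\Wh(q^!)^*\beta_D-\chi(F_q)\beta_E$ lies
in the kernel of $\partial_E^*$. The cohomology sequence of \eqref{FIB} then provides a
class $y\in H^{4k}(Q(E_+);\R)=H^{4k}(E;\R)$ such that
\[
\Wh(q^!)^*\beta_D-\chi(F_q)\beta_E=i_E^*y.
\]
Pull this identity back along $\tau^s(p)$ and apply Corollary \ref{COR}. The map
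$i_E\tau^s(p)=\bar p^{\,!}$ differs from $p^!$ by a constant, so in positive degrees it
induces $\tr^E_B$. We obtain
\[
t^s(pq)-\chi(F_q)\,t^s(p)=\tr^E_B(y).
\]
The class $y$ was chosen without reference to $p$, so this equation also holds with $\id_E$
in place of $p$. Since $t^s(\id_E)=0$, it follows that $y=t^s(q)$.
\end{proof}

\end{document}
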